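\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\Mb{\overline{\mathcal M}}
\def\G{{\mathcal G}}
\def\W{{\mathcal W}}
\def\O{{\mathcal O}}
\def\de{\delta}
\def\la{\lambda}
\def\al{\alpha}
\def\p{\partial}
\def\Sym{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Schottky form up to genus 12]{The cosmological constant and the Schottky form up to genus 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grushevsky and Salvati Manni showed that the cosmological constant of a particular ansatz for the genus 5 superstring measure is a multiple of the Schottky form, and that this form is non-zero on the moduli space of curves $\M_g$ for $g\ge5$. We prove that for $g\le 12$ the Schottky form is the only possible cosmological constant: every modular form of weight 8 on $\M_g$ is a linear combination of the theta series of $E_8\oplus E_8$ and $D_{16}^+$. In particular there are no cusp forms of weight 8 for $6\le g\le12$, although there are effective divisors of slope less than 8. The proof identifies a cusp form with a weight system on trivalent graphs. We also show that the genus 6 Schottky form vanishes at no smooth plane quintic, which settles a question left open by Shepherd-Barron.
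\end{abstract}
\maketitle

\section{Introduction}
\subsection*{The cosmological constant}
An ansatz for the chiral superstring measure in genus $g$ is a collection of modular forms $\Xi[m]$ of weight 8, one for each even theta characteristic. They are required to be defined only on period matrices of curves. Their sum, the cosmological constant, is therefore a modular form of weight 8 on the moduli space of curves $\M_g$, and need not come from a Siegel modular form.

Two forms of this kind are classical: the theta series $f_4^2$ and $f_8$ of the lattices $E_8\oplus E_8$ and $D_{16}^+$. Their difference
$$
 F_g:=f_4^2-f_8
$$
is the Schottky form. Using the Schottky--Jung relations, Grushevsky and Salvati Manni \cite{GSM} proved that the cosmological constant of the ansatz of \cite{Gr} in genus 5 is a non-zero multiple of $F_5$. They obtained proportionality to $F_g$ in higher genus conditionally on certain generalized Schottky--Jung identities. It is natural to ask whether this is a property of one ansatz, or whether there is simply no other form available.

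Siegel modular forms of weight 8 are spanned by the two theta series in every genus, see \cite{CT}. On $\M_g$ the usual tool is the slope of effective divisors, which is how Carpi and Codogni \cite{CC} compare partition functions of vertex algebras. A cusp form of weight 8 has slope at most 8, and this answers the question for $g\le5$. For $g\ge6$ there are divisors of slope less than 8, see \cite{CFM}, so that the slope alone cannot exclude cusp forms of weight 8. Bakker and Grushevsky \cite{BG} have recently shown that the minimal slope even tends to zero.

\subsection*{The zero locus of the Schottky form}
The form $F_g$ vanishes on $\M_g$ for $g\le4$, see \cite{Ig}, and on all hyperelliptic curves \cite{Po}. The second main result of \cite{GSM} is that it is non-zero on $\M_g$ for $g\ge5$, and that its zero locus in $\M_5$ consists of the trigonal curves. Gaberdiel and Volpato \cite{GV} detected the non-vanishing through Casimir invariants of the two Lie algebras, and Codogni and Shepherd-Barron \cite{CSB} considered arbitrary stable modular forms. Shepherd-Barron \cite[Corollary 3.9]{SB} showed that $F_6$ is not identically zero on trigonal curves. He left open the case of plane quintics, and observed that his method does not apply to plane curves.

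\subsection*{Summary of results}
Our main result is the following.

\begin{thm}\label{main}
For $g\le12$ every modular form of weight $8$ on $\M_g$ is a linear combination of $f_4^2$ and $f_8$. The space of these forms has dimension $1$ for $g\le4$ and dimension $2$ for $5\le g\le12$. It contains a non-zero cusp form only for $g=5$.
\end{thm}

The new cases are $6\le g\le12$. The theorem removes from the first result of \cite{GSM} any reference to the shape of the ansatz.

\begin{cor}\label{cosm}
Let $g\le12$, and let $\Xi[m]$ be any holomorphic modular forms of weight $8$ on the moduli of curves, permuted by the modular group. If $\sum_m\Xi[m]$ vanishes at a rational nodal curve, then it is a constant multiple of $F_g$. If it is a cusp form and $g\ne5$, then it is zero.
\end{cor}

We also strengthen the non-vanishing theorem.

\begin{thm}\label{quintic}
The form $F_6$ does not vanish at any smooth plane quintic. For every $d\ge5$ the Schottky form does not vanish identically on smooth plane curves of degree $d$.
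\end{thm}

To prove Theorem \ref{main} we restrict a cusp form repeatedly to the boundary of $\Mb_g$, as is done for a different purpose in \cite{BG}. We show that the form is determined by its leading coefficients at the maximally degenerate curves. These coefficients are a function on trivalent graphs, and this function satisfies the Jacobi identity. Since there are no elliptic cusp forms of weights 10 and 14, it satisfies two further relations. A computation with the Lie superalgebra $D(2,1;\al)$ shows that for $g\ne5$ these relations force it to vanish.

The link between logarithmic forms on $\M_{0,n}$ and the Jacobi identity is well known \cite{Ge}. For partition functions of conformal field theories, the role of Lie algebra invariants was found in \cite{GV}. The relation in weight 14 is a universal version of the anomaly factorization that Schellekens and Warner \cite{SW} derived from modularity. We use Kneissler's computer calculation \cite{Kn} of the spaces of trivalent graphs, which stops at genus 12. We are not able to prove Theorem \ref{main} for all $g$; the difficulties are described in the appendix.

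\section{Notations}
We work with moduli stacks over $\C$, and write line bundles additively. On $\Mb_{g,n}$ we denote by $\E$ the Hodge bundle, by $\la$ its determinant, and by $\psi$ the sum of the $n$ cotangent line bundles. The reduced total boundary is $\de$, and $\de_0,\de_1,\dots$ are the boundary divisors of $\Mb_g$.

We put $R_g:=H^0(\Mb_g,8\la)$, using $\Mb_{1,1}$ if $g=1$. For $g\ge3$ this is the space of all holomorphic modular forms of weight 8 on $\M_g$, because the boundary of the Satake compactification has codimension two. The bundle $\la$ is trivial on the fibers of the forgetful maps. Hence restriction to $\de_0$ gives the Siegel operator $\Phi:R_g\to R_{g-1}$, and restriction to $\de_i$ gives a map $R_g\to R_i\otimes R_{g-i}$. The kernel of $\Phi$ is the space $S_g$ of cusp forms, and the second map sends $S_g$ to $S_i\otimes S_{g-i}$. The operator $\Phi$ takes the theta series of a lattice to the theta series of the same lattice.

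We use the following form of the theorem of \cite{GSM}. The multiplicities follow from the class $8\la-\de_0-4\de_1-6\de_2$ of the trigonal divisor \cite{HM}.

\begin{thm}[\cite{GSM}]\label{five}
The form $F_5$ is a non-zero element of $S_5$. Its divisor on $\M_5$ is the trigonal divisor with multiplicity one, and it vanishes to order exactly one along $\de_0$.
\end{thm}

A \emph{diagram} is a graph with trivalent and univalent vertices, with a cyclic order of the edges at each trivalent vertex. The univalent vertices are called legs. We let $\G_g$ be the vector space spanned by connected diagrams with $2g-2$ trivalent vertices and no legs, modulo two relations: reversing a cyclic order changes the sign, and the Jacobi (or IHX) relation holds.

The wheel $w_n$ is an $n$-gon with one leg attached to each vertex. We write $DD'$ for the disjoint union of two diagrams. If $D$ and $D'$ have the same number of legs, $\langle D,D'\rangle$ is the sum of all ways of gluing the legs of $D$ to those of $D'$. Finally
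$$
 \W_n\subset\G_g
$$
is the span of the elements $\langle w_n,D\rangle$, where $D$ has $n$ legs and each of its components has a leg. Thus $\W_2$ is spanned by the graphs with a double edge. It also contains all graphs with a triangle, by the Jacobi relation.

\section{Cusp forms and trivalent graphs}\label{sec:graphs}
In this section $2\le g\le12$ and $f\in H^0(\Mb_g,8\la-\de)$. Thus $f$ is a form vanishing on the whole boundary.

On every $\Mb_{j,n}$ put $L:=8\la+\psi-\de$. For a stable graph $\Gamma$ of genus $g$ let $\Mb_\Gamma=\prod_v\Mb_{g_v,n_v}$. The gluing map $\Mb_\Gamma\to\Mb_g$ pulls $8\la-\de$ back to the exterior product of the bundles $L$, see \cite[Chapter XIII]{ACG}. So $f$ defines
$$
 f_\Gamma\in\bigotimes_v H^0(\Mb_{g_v,n_v},L).
$$
If $t_e$ are the plumbing parameters of the nodes, then $f_\Gamma$ is the restriction of $f/\prod t_e$ to the stratum. These sections are compatible with further degeneration. They are also compatible with isomorphisms of graphs, with no signs, since the weight is even.

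Fix a smooth curve $C$ and let the marked points move. Near a general point of a diagonal of $C^n$, the divisor $\de$ is that diagonal, and $\psi$ is $K_C^{\boxtimes n}$ twisted by twice the diagonal. Hence:
\begin{itemize}
\item[(a)] a section of $L$ gives an $n$-differential on $C^n$ with at most simple poles along the diagonals;
\item[(b)] a section of $L-\de$ gives a holomorphic $n$-differential.
\end{itemize}
In genus one, a section without poles along the diagonals is of the form $\phi(\tau)\,dz_1\cdots dz_n$, where $\phi$ is a modular form of weight $8+n$ for $\operatorname{SL}_2(\Z)$. In genus zero, $L$ on $\Mb_{0,3}$ is generated by
$$
 \epsilon=\frac{dz_1\,dz_2\,dz_3}{(z_1-z_2)(z_2-z_3)(z_3-z_1)},
$$
which changes sign under transpositions.

\begin{lm}\label{vertex}
Suppose that $2j+n\le24$ and that $L-\de$ has a non-zero section on $\Mb_{j,n}$. Then either $(j,n)=(0,3)$, or $j=1$ and $n\ge16$.
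\end{lm}
\begin{proof}
For $j=0$ the bundle $L-\de=\psi-2\de$ is the canonical bundle of a rational variety, so $n=3$. For $j=1$ the form $\phi$ vanishes to order two at the cusp, so $8+n\ge24$.

Let $j\ge2$. By (b) we get a non-zero section $\sigma$ of $\E^{\otimes n}\otimes\la^8$ on $\M_j$. Near any stable curve, the coefficients of $\sigma$ in a frame of $\E$ can be recovered from its values at finitely many $n$-tuples of distinct smooth points. Therefore $\sigma$ extends to a section of $\E^{\otimes n}\otimes\O(8\la-2\de)$ on $\Mb_j$.

A general curve of genus 2 lies in a Lefschetz pencil of curves of bidegree $(2,3)$ on $\PP^1\times\PP^1$. On this pencil $\E=\O(1)^2$ and $\deg\de=20$. Thus $n+16\ge40$, contrary to $n\le20$.

For $3\le j\le9$ a general curve lies in a Lefschetz pencil on a K3 surface \cite{Mu}. On this pencil $\E=\O(2)\oplus\O(1)^{j-1}$ and $\deg\de=6j+18$. Thus $2n+8(j+1)\ge12j+36$, that is $n\ge2j+14$. This contradicts $n\le24-2j$.

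For $10\le j\le12$ we have $n\le4$. The bundle $\E^\vee\otimes\la=\bigwedge^{j-1}\E$ is nef, and $\sigma$ gives a non-zero map from its $n$-th tensor power to $\O((8+n)\la-2\de)$. Hence $12\la-2\de$ is pseudo-effective. But these moduli spaces are unirational, so their effective slope is at least $13/2$, see \cite{HM,CFM}.
\end{proof}

\begin{prop}\label{injective}
If $f\ne0$, then $f_\Gamma\ne0$ for some graph $\Gamma$ all of whose vertices are trivalent of genus zero.
\end{prop}
\begin{proof}
Among the graphs with $f_\Gamma\ne0$ choose one with the largest number of edges. Then $f_\Gamma$ vanishes on the boundary of $\Mb_\Gamma$, so it lies in $\bigotimes_vH^0(L-\de)$. We have
$$
 \sum_v(2g_v-2+n_v)=2g-2\le22,
$$
and so Lemma \ref{vertex} applies to each vertex. Suppose that some vertex $v$ has genus one, and thus valence $n\ge16$. Then there are at most six other vertices, all trivalent of genus zero. The section $f_\Gamma$ is the product of $\phi(\tau)\,dz_1\cdots dz_n$ and of one factor $\epsilon$ for each of them.

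There is no loop at $v$. Indeed, let $m$ be the order of $f$ along $\de_1$. As $f$ vanishes on $\de_0$, its leading coefficient along $\de_1$ is a cusp form of weight $8+m$ in the modulus of the elliptic tail. Hence $m\ge4$. If the points $z_1,z_2$ were the two ends of a loop, their collision would produce a node of type $\de_1$. So $f_\Gamma$, as a section of $L$, would vanish to order at least 3 along $z_1=z_2$. But $L$ is generated there by $dz_1\cdots dz_n/(z_1-z_2)$, and the order is exactly 1.

No trivalent vertex is joined to $v$ by two edges. Otherwise the automorphism of $\Gamma$ exchanging these edges would preserve $dz_1\cdots dz_n$ and change the sign of one factor $\epsilon$. This would give $f_\Gamma=-f_\Gamma$.

Thus the $n$ edges at $v$ lead to $n$ distinct trivalent vertices. This is impossible, since there are at most six.
\end{proof}

For a connected diagram $\Gamma$ of genus $g$ without legs, the cyclic orders fix the signs of the generators $\epsilon$. We define a number $W_f(\Gamma)$ by $f_\Gamma=W_f(\Gamma)\bigotimes_v\epsilon$.

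\begin{prop}\label{weight}
The function $W_f$ is a linear form on $\G_g$ which vanishes on $\W_2$ and on $\W_6$. Consequently
$$
 \dim H^0(\Mb_g,8\la-\de)\le\dim\G_g/(\W_2+\W_6).
$$
\end{prop}
\begin{proof}
Reversing a cyclic order changes the sign of $\epsilon$, and so that of $W_f$. Next, $L$ has degree one on $\Mb_{0,4}$. The values of its sections at the three boundary points thus satisfy one linear relation, unique up to a scalar. This relation spans a line invariant under permutations of the four points. The span of the three trivalent trees with four labeled legs is the sum of a line and of an irreducible two-dimensional representation, and the line is spanned by the Jacobi relation. So the two relations coincide. Applying this to $f_\Gamma$, for $\Gamma$ with a single four-valent vertex, shows that $W_f$ is defined on $\G_g$.

Now let $D$ be a diagram as in the definition of $\W_n$, with $n=2$ or $6$. Attach its legs to a vertex of genus one in all $n!$ ways, and add up the corresponding sections $f_\Gamma$. The result is a symmetric section of $L$ on $\Mb_{1,n}$. By (a) its poles along the diagonals are at most simple, and a symmetric function cannot have a simple pole along a diagonal. So the section equals $\phi(\tau)\,dz_1\cdots dz_n$, where $\phi$ is a cusp form of weight 10 or 14. Hence it is zero. Its value at the point of $\Mb_{1,n}$ corresponding to the $n$-gon is $W_f(\langle w_n,D\rangle)$.

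The inequality follows from Proposition \ref{injective}.
\end{proof}

\section{The relation in weight 14}
We recall two results on trivalent graphs. The first is Kneissler's computation for diagrams with two legs, combined with Vogel's identification of these with $\G_g$.

\begin{thm}[\cite{Kn,Vo}]\label{kneissler}
For $g=2,\dots,12$ the dimension of $\G_g$ is $1,1,1,2,2,3,4,5,6,8,9$. In this range, inserting a double edge into an edge gives an injective map $\G_{g-1}\to\G_g$.
\end{thm}

The image of this map is $\W_2$, and so we have
\begin{equation}\label{table}
\begin{array}{c|ccccccccccc}
 g&2&3&4&5&6&7&8&9&10&11&12\\ \hline
 \dim\G_g/\W_2&0&0&0&1&0&1&1&1&1&2&1
\end{array}
\end{equation}

Let $\mathfrak g$ be the Lie superalgebra $D(2,1;\al)$, with general parameters satisfying $\al_1+\al_2+\al_3=0$. In suitable coordinates on a Cartan subalgebra its even roots are $\pm2x_i$, its odd roots are $\pm x_1\pm x_2\pm x_3$, and $(x_i,x_j)=\al_i\de_{ij}$. A diagram defines a tensor on $\mathfrak g$, by placing the structure tensor at each vertex and contracting along the edges. The Killing form of $\mathfrak g$ is zero, and all graphs without legs give zero. The following substitute is due to Vogel.

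\begin{thm}[\cite{Vo}]\label{vogel}
Remove a vertex from a connected diagram $\Gamma$ without legs, and antisymmetrize the three resulting legs. The tensor so obtained is $\chi(\Gamma)$ times the structure tensor, where $\chi(\Gamma)$ is a polynomial in the $\al_i$ independent of the vertex. This defines a linear map $\chi$ on $\G_g/\W_2$. Its value $\omega$ on the cube is a non-zero multiple of $\al_1\al_2\al_3$.
\end{thm}

We will use the following consequence of the definition. \emph{In computing $\chi$, a subdiagram matters only through its tensor, provided that some vertex lies outside it.} In particular, replacing a vertex by the antisymmetrized complement of a vertex in the cube multiplies $\chi$ by $\omega$, and raises the genus by 3.

\begin{prop}\label{six}
For $2\le g\le12$ and $g\ne5$ we have $\G_g=\W_2+\W_6$.
\end{prop}
\begin{proof}
By \eqref{table} it is enough to show that $\chi(\W_6)\ne0$ for $7\le g\le12$, and that $\chi(\W_6)$ has dimension two for $g=11$.

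After symmetrizing its legs, a diagram gives an invariant polynomial on $\mathfrak g$. Such a polynomial is determined by its restriction to the Cartan subalgebra \cite{Be}. Put
$$
 u_i=x_i^2,\qquad r=u_1+u_2+u_3,\qquad P=\sum u_i^2-2\sum_{i<j}u_iu_j.
$$
Up to sign, $P$ is the product of the positive odd roots. Up to non-zero constants, a single edge gives the quadratic form $N=\sum u_i/\al_i$, and $w_n$ gives the supertrace of $(\operatorname{ad}x)^n$. Summing over the roots we find
$$
 w_4=24P,\qquad w_6=120Pr.
$$

For a diagram $D$ let $\Delta D$ be the sum of all ways of joining two of its legs. We discard components without legs, which does not affect the tensor. Up to a constant, $\Delta$ acts on invariant polynomials as the Laplacian. Its radial part \cite{Be} is
$$
 \sum_i\al_i\bigl(\p_{x_i}^2+2(\p_{x_i}\log\pi)\,\p_{x_i}\bigr),\qquad \pi=x_1x_2x_3/P.
$$
Let $\Delta'=\sum\al_i(4u_i\p_{u_i}^2+6\p_{u_i})$. The expression
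$$
 (4u_i\p_{u_i}^2+6\p_{u_i})P^{-1}=12r/P^2+128u_1u_2u_3/P^3
$$
does not depend on $i$, so $\Delta'(P^{-1})=0$. This says that $\pi$ is harmonic, and it follows that
\begin{equation}\label{radial}
 \Delta(Ps)=P\,\Delta's
\end{equation}
for every invariant polynomial of the form $Ps$. In particular $\Delta w_4$ and $\Delta w_6$ give the zero polynomial.

Define a linear form on polynomials in the $u_i$ by
$$
 I\Bigl(\prod u_i^{m_i}\Bigr)=\prod(2m_i+1)!!\,\al_i^{m_i}.
$$
If $s$ is homogeneous of degree $m$, then $\Delta'^ms=2^mm!\,I(s)$. Let $e_2,e_3$ be the elementary symmetric functions of the $\al_i$. We have
$$
 rP=\sum u_i^3-\sum_{i\ne j}u_i^2u_j-6u_1u_2u_3.
$$
Since $\sum\al_i^3=3e_3$ and $\sum_{i\ne j}\al_i^2\al_j=-3e_3$, this gives
\begin{equation}\label{I1}
 I(rP)=(315+135-162)\,e_3=288\,e_3.
\end{equation}
To evaluate at $\al=(1,-1,0)$ we may put $u_3=0$, so that $P=(u_1-u_2)^2$. At this point we get
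\begin{equation}\label{I2}
\begin{aligned}
 I(r^2P)&=2\cdot945-2\cdot225=1440,\\
 I(r^2P^2)&=270270+124740-28350-44100=322560.
\end{aligned}
\end{equation}

Consider now the following elements, indexed by their genus:
\begin{gather*}
 A_7=\langle w_6,w_6\rangle,\qquad A_8=\langle\Delta^3(w_6w_4),w_4\rangle,\\
 A_9=\langle\Delta^4(w_6w_6),w_4\rangle,\qquad A_{11}=\langle\Delta^6(w_6w_6w_4),w_4\rangle.
\end{gather*}
Each is a sum of connected graphs which is symmetric in the legs of the first hexagon. So each lies in $\W_6$.

Exchanging two adjacent legs of a square changes it by a triangle. Hence $\langle w_4,w_4\rangle$ is $\pm24$ times the cube modulo $\W_2$. Compute $\chi$ by removing a vertex of the last square. By \eqref{radial}, up to non-zero constants,
$$
 \chi(A_8)=\omega\,I(rP),\qquad\chi(A_9)=\omega\,I(r^2P),\qquad\chi(A_{11})=\omega\,I(r^2P^2).
$$
By \eqref{I1} and \eqref{I2} all three are non-zero.

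To treat $A_7$, compare $A_9$ with $A_9'=\langle\Delta^2(w_6w_4),w_6\rangle$. In both sums, the terms in which two legs of one wheel are joined contribute nothing to $\chi$, because $\Delta w_4$ and $\Delta w_6$ give the zero polynomial. The remaining terms have four edges between the hexagons, and two edges from each hexagon to the square. They are the same in both sums, up to a positive factor. Thus $\chi(A_9')\ne0$. On the other hand, the coefficient of $u_1$ in $\Delta'^2(rP)$ is $960\al_1^2-192\al_2\al_3$, and so
$$
 \Delta'^2(rP)=-960\,e_2\,r+768\,e_3\,N.
$$
Removing a vertex of the last hexagon, we see that $\chi(A_9')$ is a linear combination of $\chi(A_7)$ and of $\chi(\langle w_4N,w_6\rangle)$, where $N$ stands for a single edge. The latter graphs have genus 6, so they contribute zero by \eqref{table}. Therefore $\chi(A_7)\ne0$.

Finally, insert the complement of a vertex in the cube at a vertex of the last wheel of $A_7$, $A_8$ and $A_9$. We obtain elements of $\W_6$ of genus 10, 11 and 12, with non-zero values $\omega\chi(A_7)$, $\omega\chi(A_8)$ and $\omega\chi(A_9)$. In genus 11 the polynomial $\omega\chi(A_8)$ is divisible by $e_3^2$, while by \eqref{I2} the polynomial $\chi(A_{11})$ is not. So these two are linearly independent.
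\end{proof}

\section{The cosmological constant}
To apply the previous sections we need to know that a cusp form vanishes on the whole boundary. This will follow by induction, except along $\de_5$ in genus 10, where it could restrict to $F_5\otimes F_5$. We first exclude this possibility.

\begin{lm}\label{ten}
If $f\in S_{10}$ restricts to $c\,F_5\otimes F_5$ on $\de_5$, then $c=0$.
\end{lm}
\begin{proof}
Suppose that $c\ne0$. By Theorem \ref{five} we can fix a two-pointed curve $(C',a',b')$ of genus 4 at which the leading coefficient of $F_5$ along $\de_0$ is non-zero. Attach it to a variable two-pointed curve $(C,a,b)$ of genus 5, by identifying $a$ with $a'$ and $b$ with $b'$. Both nodes are non-separating, so $f$ is divisible by the product of their plumbing parameters. The quotient restricts to a section of $8\la+\psi$ on $\Mb_{5,2}$, which vanishes when $C$ acquires a non-separating node.

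On a smooth curve $C$ this section is a bidifferential with at most a double pole on the diagonal. When $a$ and $b$ collide, $C$ is attached to the rest of the curve by a single node, of type $\de_5$. Hence the coefficient of the double pole is a non-zero constant multiple of $F_5(C)$. After symmetrizing and rescaling we obtain a symmetric bidifferential $\Omega$ of weight 8, whose double pole has coefficient $F_5$.

We claim that $\Omega$ vanishes on trigonal curves. There it is holomorphic, and so is a section of $\Sym^2\E\otimes\la^8$. Let $U=\langle x,y\rangle$ and let $U_k=\Sym^kU$. A general trigonal curve of genus 5 is the normalization of a plane quintic
$$
 h\in H:=z^3U_2\oplus z^2U_3\oplus zU_4\oplus U_5.
$$
Its differentials correspond to the conics in $V:=zU\oplus U_2$, and are homogeneous of degree $-1$ in $h$. Thus $\Omega$ is a polynomial map $H\to\Sym^2V$ of degree $8\cdot5+2=42$. It vanishes on the discriminant of the linear system $\PP(H)$ on the blown-up plane, which is irreducible of degree 41. The quotient by the discriminant is a linear map $\ell:H\to\Sym^2V$.

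This map is equivariant under the group generated by $\operatorname{SL}(U)$ and by the substitutions $z\mapsto z+u$ with $u\in U$, because this group has no non-trivial characters. The representation $U_2$ occurs only once in $\Sym^2V$. So for some constant $\kappa$ we have $\ell(z^3uu')=\kappa\,(zu)\cdot(zu')$. Apply $y\p_z$ to $z^3x^2$ and $x\p_z$ to $z^3xy$. Both give $3z^2x^2y$, and therefore
$$
 2\kappa\,(zx)\cdot(xy)=\kappa\,(x^2)\cdot(zy)+\kappa\,(zx)\cdot(xy)
$$
in $\Sym^2V$. Hence $\kappa=0$. Since $z^3U_2$ generates $H$ under the group, $\ell=0$, as claimed.

By Theorem \ref{five}, $\Omega/F_5$ is then a symmetric bidifferential with polar coefficient 1, depending holomorphically on the curve in $\M_5$. Write it as $B+\sum h_{ij}v_iv_j$, where $B$ is the fundamental bidifferential and the $v_i$ are the normalized differentials. By the transformation law of $B$, see \cite{Fay}, a change of homology basis adds to $\sum h_{ij}\,d\tau_{ij}$ a fixed non-zero multiple of the logarithmic differential of the automorphy factor of $\la$. So $\la$ has a holomorphic connection on $\M_5$. This is impossible, since $\M_5$ contains complete curves and $\la$ has positive degree on them.
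\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $g$ that $R_g$ is spanned by the two theta series, that $S_g=0$ for $g\ne5$, and that $S_5=\C F_5$. For $g=1$ this is classical.

Let $2\le g\le12$ and $f\in S_g$. By induction the restriction of $f$ to $\de_i$, which lies in $S_i\otimes S_{g-i}$, is zero unless $g=10$ and $i=5$. In that case it is zero by Lemma \ref{ten}. Thus $S_g=H^0(\Mb_g,8\la-\de)$. By Propositions \ref{weight} and \ref{six} this space is zero for $g\ne5$. For $g=5$ it has dimension at most one by \eqref{table}, and it contains $F_5$.

Now let $f\in R_g$ be arbitrary. By induction $\Phi(f)$ is a combination of the two theta series. Subtracting the same combination from $f$ leaves an element of $S_g$, which is a multiple of $F_g$. Finally, the two theta series coincide for $g\le4$, and are independent for $g\ge5$ because $\Phi^{g-5}F_g=F_5\ne0$.
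\end{proof}

Both theta series take the value 1 at rational nodal curves, and Corollary \ref{cosm} follows.

\section{The non-vanishing of $F_6$ on plane quintics}
\begin{proof}[Proof of Theorem \ref{quintic}]
On the space of plane quintics $\la$ has degree 6, so $F_6$ is a polynomial of degree 48 in the coefficients. The normalization of a quintic with one node is a trigonal curve of genus 5. Hence, by Theorem \ref{five}, this polynomial vanishes on the discriminant, which is irreducible of degree 48. So $F_6$ is a constant multiple of the discriminant, and we only need to show that the constant is not zero.

Take a general nodal quintic $h=z^3xy+z^2h_3+zh_4+h_5$, with $h_k\in U_k$, and smooth it as $h_t=h-tz^5$. Let $C$ be the normalization of $h=0$. Let $a,b$ be the points over the node, with local coordinates $x$ and $y$ respectively. The period matrix of $h_t=0$ has the form
$$
 \begin{pmatrix}\tau(t)&\zeta(t)\\ {}^t\zeta(t)&\tau_{66}(t)\end{pmatrix},\qquad
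 q:=e^{2\pi i\tau_{66}}=-\frac{t}{E(a,b)^2}+O(t^2),
$$
see \cite{Fay,Ya}. Here $\tau(0)$ is the period matrix of $C$, $\zeta(0)$ is the Abel--Jacobi image of $a-b$, and $E$ is the prime form. The Fourier--Jacobi expansion reads
\begin{equation}\label{FJ}
 F_6=F_5(\tau(t))+q\,\varphi(\tau(t),\zeta(t))+O(q^2),
\end{equation}
where $\varphi$ is a theta function of the second order in $\zeta$.

In the chart $z=1$ we identify a conic $G$ with the differential $G\,dx/\p_yh_t$. In the same way a quartic is identified with a quadratic differential. Let
$$
 Q=\sum_{i\le j}\frac{\p F_5}{\p\tau_{ij}}\,v_iv_j\in\Sym^2H^0(C,K_C).
$$
By Theorem \ref{five} its image in $H^0(C,2K_C)$ is a non-zero conormal vector of the trigonal divisor. The conormal line consists of the quadratic differentials vanishing at the ramification points of the trigonal map, which is the projection from the node. This line is spanned by the polar $\p_zh$. So, as a quartic, $Q=c\,\p_zh$ with $c\ne0$.

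We compute the first term of \eqref{FJ}. For a quartic $G$ let $[G]_t$ be its pairing with the Kodaira--Spencer class of $\p/\p t$, normalized by $d\tau_{ij}/dt=2\pi i\,[v_iv_j]_t$. By \cite{CG} this pairing vanishes on the Jacobian ideal of $h_t$. The Kodaira--Spencer map has a logarithmic pole at $t=0$, and $t[G]_t$ is holomorphic there with value $G(0,0,1)$. Since $\p_zh=\p_zh_t+5tz^4$, we get $[\p_zh]_t\to5$. At $t=0$ the conics representing $v_1,\dots,v_5$ pass through the node, so their dependence on $t$ does not affect the limit of $[v_iv_j]_t$. Therefore
\begin{equation}\label{first}
 F_5(\tau(t))=2\pi i\cdot5c\,t+O(t^2).
\end{equation}

For the second term we use Fay's identity, as in \cite{MV}. For every theta function $\varphi$ of the second order, \cite[Corollary 2.12]{Fay} gives
$$
 \frac{\varphi(\zeta(0))}{E(a,b)^2}=\varphi(0)\,B(a,b)+\frac12\sum_{i,j}\p_i\p_j\varphi(0)\,v_i(a)v_j(b).
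$$
Both lattices have 480 roots $\rho$, and in both $\sum_\rho(\rho,\xi)(\rho,\xi')=60\,(\xi,\xi')$. Differentiating the theta series term by term, we find that $\varphi(0)=480F_5=0$, and that the remaining sum equals $120\pi i\,Q(a,b)$. Here $Q(a,b)$ is the value of the symmetric bilinear form.

The differentials corresponding to the conics $xz$ and $yz$ take the values $(1,0)$ and $(0,-1)$ at $(a,b)$. Those corresponding to $U_2$ vanish at both points. As $Q=c(3z^2xy+\cdots)$, we get $Q(a,b)=-3c/2$. Hence
\begin{equation}\label{second}
 q\,\varphi(\tau(t),\zeta(t))=2\pi i\cdot90c\,t+O(t^2).
\end{equation}
Adding \eqref{first} and \eqref{second} gives $F_6=2\pi i\cdot95c\,t+O(t^2)$, which is not zero. This proves the first statement.

A plane curve of degree $d>5$ degenerates to the union of a smooth quintic and $d-5$ general lines. The value of the Schottky form at the limit is the value of $F_6$ at the quintic, and the second statement follows.
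\end{proof}

\section{Appendix: higher genus}
The statement that one would like to have is Theorem \ref{main} for all $g$. We have neither proved nor disproved it, and our argument meets two separate difficulties.

The first is combinatorial. Theorem \ref{kneissler} covers only $g\le12$. Beyond this range we cannot show that $\W_2$ and $\W_6$ span $\G_g$, since $\G_g/\W_2$ may contain elements that $\chi$ does not detect.

The second is geometric. Proposition \ref{injective} implies that a form vanishing on the whole boundary has order exactly one along $\de_0$. A form of higher order would have slope at most 4, and by \cite{BG} divisors of such slope exist for large $g$. So for large genus the bounds in Lemma \ref{vertex} would have to be replaced by an argument using the weight itself, and not only the slope.

\end{document}
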